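\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Creg}{\mathcal{C}_{\mathrm{reg}}}
\parskip=\medskipamount

\begin{document}
\title{Groups with prescribed second bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a countable group and let $U$ be a separable Banach module
for $H$. We embed $H$ into a countable group $\Gamma$ such that for
every reflexive mixing Banach module $V$ for $\Gamma$, the group
$H_b^2(\Gamma,V)$ is the space of bounded $H$-equivariant operators
$U\to V$. It follows that the class $\mathcal{C}$ of Monod and Shalom
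is strictly larger than their class $\Creg$. We also determine which
sets of exponents can occur as
$\{p\in(1,\infty)\mid H_b^2(\Gamma,\ell^p(\Gamma))\neq 0\}$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Banach module} for a countable group $\Gamma$ is a real Banach
space $V$ on which $\Gamma$ acts by linear isometries. Complex spaces
will be viewed as real ones. The group acts on the space
$\ell^\infty(\Gamma^k,V)$ of bounded maps by
$(g\varphi)(h_1,\dots,h_k)=g\varphi(g^{-1}h_1,\dots,g^{-1}h_k)$.
The \emph{second bounded cohomology group} $H_b^2(\Gamma,V)$ is the
cohomology at the middle term of
\[
\ell^\infty(\Gamma^2,V)^\Gamma\xrightarrow{d}
\ell^\infty(\Gamma^3,V)^\Gamma\xrightarrow{d}
\ell^\infty(\Gamma^4,V)^\Gamma ,
\]
where $d$ is the homogeneous coboundary operator. A unitary
representation of $\Gamma$ is \emph{mixing} if its matrix coefficients
vanish at infinity. It is \emph{tempered} if it is weakly contained in
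the regular representation $\ell^2(\Gamma)$.

The orbit equivalence rigidity theory of Monod and Shalom \cite{MS06}
rests on two classes of countable groups. The class $\Creg$ consists
of the groups with $H_b^2(\Gamma,\ell^2(\Gamma))\neq0$. The class
$\mathcal{C}\supset\Creg$ consists of the groups with
$H_b^2(\Gamma,\pi)\neq0$ for some mixing unitary representation $\pi$.
Both are invariant under measure equivalence.

Whether the two classes coincide was left open in \cite{MS06}, and we
know of no answer in the literature. The standard examples come from
negative curvature, and they do not distinguish between coefficients.
After work of Monod-Shalom \cite{MS04} and Mineyev-Monod-Shalom
\cite{MMS04}, Hamenst\"adt \cite{H09} constructed nontrivial classes
with coefficients in $L^p(G)$, for all $p\in(1,\infty)$ at once,
whenever $G$ is a closed non-elementary group of isometries of a
proper hyperbolic geodesic space. The same non-vanishing holds for
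acylindrically hyperbolic groups \cite{H08,HO13,O16}. If such a group
has no nontrivial finite normal subgroup, then by
Bestvina-Bromberg-Fujiwara \cite{BBF16} its second bounded cohomology
is infinite dimensional for every nonzero uniformly convex module.
Our first result separates the two classes, and it shows that tempered
representations define a third class in between.

\begin{theorem}\label{thm1}
The inclusion $\Creg\subset\mathcal{C}$ is strict. More precisely,
each of the following holds for some torsion-free countable group
$\Gamma$.
\begin{enumerate}
\item $H_b^2(\Gamma,\ell^2(\Gamma))=0$, but $H_b^2(\Gamma,\pi)\neq0$
for some mixing tempered unitary representation $\pi$.
\item $\Gamma\in\mathcal{C}$, but $H_b^2(\Gamma,\pi)=0$ for every
mixing tempered unitary representation $\pi$.
\end{enumerate}
\end{theorem}

In particular, $\mathcal{C}$ contains groups which are not measure
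equivalent to any group in $\Creg$.

The exponent $p$ matters as well. For a countable group $\Gamma$ put
\[
I(\Gamma)=\{p\in(1,\infty)\mid H_b^2(\Gamma,\ell^p(\Gamma))\neq0\}.
\]
For the discrete groups in the results quoted above, this set is all
of $(1,\infty)$.

\begin{theorem}\label{thm2}
A subset of $(1,\infty)$ equals $I(\Gamma)$ for some countable group
$\Gamma$ if and only if it is empty or of the form $(q,\infty)$ or
$[q,\infty)$.
\end{theorem}

Both statements follow from a realization theorem. Call a Banach
module \emph{admissible} if it is reflexive and the stabilizer of each
nonzero vector is finite. Reflexive modules whose matrix coefficients
vanish at infinity are admissible. This includes mixing unitary
representations and the spaces $\ell^p(\Gamma)$ for $1<p<\infty$. We
write $\Hom_H(U,V)$ for the space of bounded real linear
$H$-equivariant maps $U\to V$.

\begin{theorem}\label{thm3}
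Let $H$ be a countable group and let $U$ be a separable Banach module
for $H$. There is a countable group $\Gamma$ containing $H$ such that
for every admissible Banach module $V$ for $\Gamma$ there is an
isomorphism
\[
\Hom_H(U,V)\cong H_b^2(\Gamma,V),
\]
natural in $V$. If $H$ is torsion-free then so is $\Gamma$.
\end{theorem}

The groups we construct are strictly increasing unions of subgroups,
so they are not finitely generated. We do not decide whether
$\mathcal{C}-\Creg$ contains a finitely generated group.

Part of our argument resembles the construction of cocycles in Section 2 of
\cite{H09}. There a pair of boundary points determines a function
which is supported along the connecting geodesic and changes sign when
the points are exchanged. In the sum of the three functions belonging
to a triangle, the contributions almost cancel away from the center.
We work in a tree, with pairs of \emph{subtrees} in place of
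pairs of boundary points. The functions are made from a cocycle which
is already given, and they cancel at all but at most two vertices.
This extends the given cocycle to a larger group \emph{without
increasing its norm}, so the process can be repeated infinitely often.
The stabilizers of the subtrees acquire infinite centralizers along
the way. These force every other bounded class to satisfy all linear
relations which hold between the values of our cocycle.

Two further ideas have precedents. Sums over projections are used to
extend cocycles and quasi-cocycles in \cite{HO13,B+14,FPS15}, and for
graphs of groups with amenable edge groups the extension in
\cite{B+14} is isometric. The subgroups which we centralize are free
and in general not amenable, and the extension has to be adapted to
one particular cocycle. Killing cohomology by repeatedly adding
commutation relations is familiar from mitotic groups
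\cite{BDH80,L17}.

Section 2 contains the extension theorem. In Section 3 we reduce
linear relations between the values of a cocycle to its vanishing on
certain finite sets. Section 4 describes the effect of infinite
centralizers on bounded cohomology. These results are combined in
Section 5 to prove Theorem \ref{thm3}, and Theorems \ref{thm1} and
\ref{thm2} are derived in Section 6.

\section{Bounded cocycles}

Let $Z$ be a nonempty set and let $M$ be a vector space over $\Q$. By
a \emph{cocycle on $Z$} we always mean an alternating map
$c:Z^3\to M$ such that
\begin{equation}\label{coc}
c(y,z,w)-c(x,z,w)+c(x,y,w)-c(x,y,z)=0
\end{equation}
for all $x,y,z,w\in Z$. It vanishes on triples with two equal entries.

A \emph{system} $(G,Z,M,c)$ consists of a countable group $G$, a
nonempty countable $G$-set $Z$, a countable normed $\Q$-vector space
$M$ with a linear isometric action of $G$, and a bounded
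$G$-equivariant cocycle $c:Z^3\to M$. The supremum norm of $c$ is
denoted by $\|c\|$.

For the rest of this section fix a system and a number $K\geq\|c\|$.
A \emph{$K$-cell} is a pair $a=(A,p)$, where $A\subset Z$ is finite
and $p\in A$, such that
\begin{equation}\label{cell}
c|_{A^3}=0\qquad\text{and}\qquad
\|c(p,x,y)\|\leq K/2\quad\text{for all }x\in A,\ y\in Z.
\end{equation}
We say that $a$ contains the points of $A$. The $K$-cells form a
countable $G$-set $Y$. We view $Z$ as a subset of $Y$ by identifying
$x$ with $(\{x\},x)$.

\begin{lemma}\label{local}
The cocycle $c$ extends to a $G$-equivariant cocycle $\hat c$ on $Y$
with $\|\hat c\|\leq K$ such that the following holds for all cells
$a_i=(A_i,p_i)$.
\begin{enumerate}
\item If $x\in A_0\cap A_1$, $y\in A_1\cap A_2$ and
$z\in A_2\cap A_0$ then $\hat c(a_0,a_1,a_2)=c(x,y,z)$. In particular,
$\hat c$ vanishes on three cells with a common point.
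\item If $x\in A_1$ then $\|\hat c(x,a_1,a_2)\|\leq K/2$.
\item If $x,y\in A_1$ then $\hat c(x,a_1,y)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For cells $a=(A,p)$ and $a'=(A',p')$ put $e(a,a')=0$ if
$A\cap A'=\emptyset$, and put $e(a,a')=c(p,x,p')$ if $x\in A\cap A'$.
If $x'$ is another point of $A\cap A'$ then
$c(p,x,x')=c(x,x',p')=0$, so by (\ref{coc}) the choice of $x$ does not
matter. The map $e$ is anti-symmetric and equivariant, and it vanishes
on $Z^2$. Hence
\[
\hat c(a_0,a_1,a_2)=c(p_0,p_1,p_2)+e(a_0,a_1)+e(a_1,a_2)+e(a_2,a_0)
\]
is an equivariant cocycle on $Y$ extending $c$.

To evaluate it, fix $o\in Z$. For a cyclic sequence of points in $Z$
write $[u_1,\dots,u_k]=\sum_ic(o,u_i,u_{i+1})$, with indices modulo
$k$. By (\ref{coc}) we have $[u,v,w]=c(u,v,w)$, and inserting $v$
between consecutive entries $u,w$ adds $c(u,v,w)$. Therefore
\[
\hat c(a_0,a_1,a_2)=[p_0,x,p_1,y,p_2,z],
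\]
where $x,y,z$ are chosen as in (1) and are omitted if the
corresponding intersection is empty. An entry $p_i$ whose two
neighbors lie in $A_i$ can be deleted. Up to a cyclic permutation of
the cells this leaves four cases:
\begin{equation}\label{cases}
\hat c(a_0,a_1,a_2)=
\begin{cases}
c(p_0,p_1,p_2)&\text{if none of $x,y,z$ occurs},\\
c(p_0,x,p_2)+c(x,p_1,p_2)&\text{if only $x$ occurs},\\
c(p_0,x,y)+c(p_0,y,p_2)&\text{if only $x,y$ occur},\\
c(x,y,z)&\text{if all three occur}.
\end{cases}
\end{equation}
By (\ref{cell}), each summand in the second and third line has norm at
most $K/2$. This gives $\|\hat c\|\leq K$, and the last line gives (1).

Now let $a_0=(\{x\},x)$ with $x\in A_1$. If $x\in A_2$ then the value
of $\hat c$ is zero by (1). Otherwise the second or third line of
(\ref{cases}) applies with $p_0=x$, so the first summand vanishes.
This proves (2). If in addition $a_2=(\{y\},y)$ with $y\in A_1$, then
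we are in the third line with $p_2=y$, and the second summand vanishes
as well.
\end{proof}

Let $F$ be the free group with basis $\{s_x\mid x\in Z\}$ and define
\[
G'=F\rtimes G,\qquad gs_xg^{-1}=s_{gx}\quad(g\in G,\ x\in Z).
\]
Note that $s_x$ commutes with the stabilizer of $x$ in $G$. Let
\[
M'=\Q G'\otimes_{\Q G}M=\bigoplus_{w\in F}wM,\qquad
\Bigl\|\sum_wwm_w\Bigr\|=\sum_w\|m_w\|.
\]
The group $G'$ acts isometrically on $M'$, and $M$ is the summand with
$w=1$. All later sections depend on the fact that the constant $K$ is
not increased in the next theorem.

\begin{theo}\label{extension}
There is a system $(G',Z',M',c')$ with the following properties.
\begin{enumerate}
\item $Z'$ contains the $G$-set $Z$, the cocycle $c'$ extends $c$, and
$\|c'\|\leq K$.
\item Each $K$-cell $a=(A,p)$ in $Z$ determines a point $S_a\in Z'$
which is fixed by $s_x$ for all $x\in A$. Moreover,
$c'(S_{a_0},S_{a_1},S_{a_2})=\hat c(a_0,a_1,a_2)$.
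\end{enumerate}
\end{theo}
\begin{proof}
We first define $Z'$ and $c'$, then estimate the norm, and finally
check the remaining properties.

{\sl Step 1:}

Let $\mathcal{T}$ be the Cayley tree of $F$. Give the unoriented edge
$\{w,ws_x\}$ the label $x$. An element $\gamma=vg\in G'$, with
$v\in F$ and $g\in G$, acts on $\mathcal{T}$ by
$\gamma\cdot w=vgwg^{-1}$. It maps edges with label $x$ to edges with
label $gx$.

For $A\subset Z$ let $F_A<F$ be generated by the elements $s_x$ with
$x\in A$. Define $Z'$ to be the set of all pairs $S=(wF_A,a)$, where
$a=(A,p)$ is a $K$-cell and $w\in F$. The coset $wF_A$ is the vertex
set of a subtree $|S|$ of $\mathcal{T}$, all of whose edges have
labels in $A$. The set $Z'$ is countable, and $G'$ acts on it by
$\gamma S=((\gamma\cdot w)F_{gA},ga)$.

For each vertex $u$ of $\mathcal{T}$ define a projection
$\pi_u:Z'\to Y$ as follows. If $u\in|S|$ then $\pi_u(S)$ is the cell
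$a$ belonging to $S$. If $u\notin|S|$ then $\pi_u(S)\in Z\subset Y$ is
the label of the first edge of the geodesic from $u$ to $|S|$. This
edge is the first edge of the geodesic from $u$ to any vertex of
$|S|$. For $\gamma=vg$ we have
$\pi_{\gamma\cdot u}(\gamma S)=g\pi_u(S)$. Put
\begin{equation}\label{cprime}
c'(S_0,S_1,S_2)=\sum_{w\in F}w\,
\hat c\bigl(\pi_w(S_0),\pi_w(S_1),\pi_w(S_2)\bigr).
\end{equation}
Each summand is a cocycle on $Z'$. We show in Step 2 that the sum is
finite. Since $\gamma(wm)=(\gamma\cdot w)(gm)$ for $m\in M$, it then
defines a $G'$-equivariant cocycle with values in $M'$.

{\sl Step 2:}

Fix $S_0,S_1,S_2\in Z'$ and write
$m_w=\hat c(\pi_w(S_0),\pi_w(S_1),\pi_w(S_2))$. We claim that either
at most one $m_w$ is nonzero, or exactly two are nonzero and both have
norm at most $K/2$. Since $\|\hat c\|\leq K$, this gives
$\|c'\|\leq K$.

Choose a finite subtree $J$ which meets all three trees $|S_i|$ and is
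minimal with this property. Let $w\notin J$ and let $x$ be the label
of the first edge from $w$ towards $J$. If $w\notin|S_i|$ then
$\pi_w(S_i)=x$. If $w\in|S_i|$ then this edge lies in $|S_i|$, so the
cell $\pi_w(S_i)$ contains $x$. Thus Lemma \ref{local}(1) yields
\begin{equation}\label{outside}
m_w=0\quad\text{for all }w\notin J.
\end{equation}
This settles the claim if $J$ is a single vertex. Otherwise, by
minimality each leaf of $J$ is the only vertex of $J\cap|S_i|$ for
some $i$. Hence $J$ has two or three leaves.

Suppose that there are three leaves $w_0,w_1,w_2$, numbered so that
$J\cap|S_i|=\{w_i\}$. Then $J$ is a tripod. Let $w$ be a vertex on the
leg ending at $w_i$, different from the branch point. The two points
$S_j$ with $j\neq i$ have the same projection at $w$, so $m_w=0$. Only
the branch point can contribute.

Suppose that there are two leaves. Since $\hat c$ is alternating, we
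may renumber so that $J=[w_0,w_2]$ with $J\cap|S_0|=\{w_0\}$ and
$J\cap|S_2|=\{w_2\}$. Write $J\cap|S_1|=[u,v]$, where $w_0,u,v,w_2$
lie on $J$ in this order. We have $\pi_w(S_1)=\pi_w(S_2)$ for
$w\in[w_0,u)$ and $\pi_w(S_1)=\pi_w(S_0)$ for $w\in(v,w_2]$. Hence
$m_w=0$ outside $[u,v]$, which settles the case $u=v$.

Let $u\neq v$ and let $(A_1,p_1)$ be the cell belonging to $S_1$. It
equals $\pi_w(S_1)$ for $w\in[u,v]$, and all edges of $[u,v]$ have
labels in $A_1$. Consequently $\pi_w(S_2)$ is a point of $A_1$ for
$w\in[u,v)$, and $\pi_w(S_0)$ is a point of $A_1$ for $w\in(u,v]$. By
Lemma \ref{local}(3) we have $m_w=0$ strictly between $u$ and $v$. By
Lemma \ref{local}(2) we have $\|m_u\|\leq K/2$ and $\|m_v\|\leq K/2$.
The claim is proved.

{\sl Step 3:}

For a cell $a=(A,p)$ put $S_a=(F_A,a)$. This point is fixed by $F_A$,
and the map $a\mapsto S_a$ is injective and $G$-equivariant. All trees
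$|S_a|$ contain the vertex $1$. Applying (\ref{outside}) with
$J=\{1\}$ gives $c'(S_{a_0},S_{a_1},S_{a_2})=\hat c(a_0,a_1,a_2)$. In
particular, $x\mapsto S_x$ embeds $Z$ into $Z'$ in such a way that
$c'$ extends $c$.
\end{proof}

{\bf Remark:} With $o$ and $e$ as in the proof of Lemma \ref{local},
put $f(a,a')=c(o,p,p')+e(a,a')$. The function
$f_{S,S'}(w)=f(\pi_w(S),\pi_w(S'))$ is supported in the convex hull of
$|S|\cup|S'|$ and satisfies $f_{S',S}=-f_{S,S'}$. The coefficients in
(\ref{cprime}) are the values of
$f_{S_0,S_1}+f_{S_1,S_2}+f_{S_2,S_0}$. This is the form in which
cocycles are constructed in \cite{H09}.

\section{Linear relations}

A triple on which a cocycle vanishes need not lie in a cell, because
of the second condition in (\ref{cell}). In this section we enlarge
the underlying set, with an arbitrarily small increase of the norm, so
that the cells detect every linear relation between the values of the
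original cocycle.

For a set $X$ let $P(X)$ be the set of finitely supported probability
measures on $X$ with rational weights. A cocycle on $X$ extends
trilinearly to a cocycle on $P(X)$ with the same norm. For
$y,z\in P(X)$ and an integer $N\geq1$ put $y_i=y+\frac iN(z-y)$, where
$0\leq i\leq N$. Let $\beta$ be any cocycle on $P(X)$, trilinear or
not. Summing (\ref{coc}) over the quadruples $(x,y,y_i,y_{i+1})$ gives
\begin{equation}\label{fan}
\beta(x,y,z)=\sum_{i=0}^{N-1}
\bigl(\beta(x,y_i,y_{i+1})-\beta(y,y_i,y_{i+1})\bigr).
\end{equation}

\begin{proposition}\label{thick}
Let $(G,Z,M,c)$ be a system and let $K>\|c\|$. There is a system
$(G,\Omega,M,c^+)$ such that $\Omega$ contains the $G$-set $Z$, the
cocycle $c^+$ extends $c$, we have $\|c^+\|<K$, and the following
holds.
\begin{enumerate}
\item For some $\epsilon>0$, every $m\in M$ with $\|m\|\leq\epsilon$
is a value of $c^+$.
\item Any two points of $\Omega$ are contained in a $K$-cell.
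\item Let $\beta$ be a cocycle on $\Omega$, with values in any
$\Q$-vector space, which vanishes on all triples contained in a
$K$-cell. If $\sigma_1,\dots,\sigma_k\in Z^3$ satisfy
$\sum_jc(\sigma_j)=0$, then $\sum_j\beta(\sigma_j)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $\epsilon>0$ with $L=\|c\|+2\epsilon<K$. Let
$D=\{m\in M\mid\|m\|\leq\epsilon\}$ and $B=D\sqcup\{*\}$, where the
extra point $*$ is fixed by $G$. Define an alternating map
$c_B:B^3\to M$ by
\[
c_B|_{D^3}=0,\qquad c_B(*,m,m')=m'-m\quad(m,m'\in D).
\]
This is an equivariant cocycle of norm at most $2\epsilon$. Let
$\Omega=P(Z\times B)$ and let $c^+$ be the trilinear extension of
\begin{equation}\label{product}
\bigl((x_0,b_0),(x_1,b_1),(x_2,b_2)\bigr)\mapsto
c(x_0,x_1,x_2)+c_B(b_0,b_1,b_2).
\end{equation}
Then $\|c^+\|\leq L$. Product measures give an embedding
$P(Z)\times B\subset\Omega$. On this subset $c^+$ is again given by
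(\ref{product}), with $c$ extended trilinearly. We identify $Z$ with
$Z\times\{0\}$. Property (1) holds since
$c^+((x,*),(x,0),(x,m))=m$.

{\sl Step 1:}

Let $x,y,z\in\Omega$ satisfy $c^+(x,y,z)=0$. As $c^+$ is trilinear and
alternating, it vanishes on all triples in the convex hull of $x,y,z$.
Choose $N$ with $L/2+2L/N\leq K/2$ and let $y_i$ be as in (\ref{fan}).
For $u\in\{x,y\}$ and $0\leq i<N$ put $p=\frac12(u+y_i)$. For each
$w\in\Omega$ we have
\begin{align*}
c^+(p,y_i,w)&=-c^+(p,u,w)=\tfrac12c^+(u,y_i,w),\\
c^+(p,y_{i+1},w)&=c^+(p,y_i,w)+
\tfrac1N\bigl(c^+(p,z,w)-c^+(p,y,w)\bigr).
\end{align*}
These vectors have norm at most $K/2$. Hence
$(\{u,y_i,y_{i+1},p\},p)$ is a $K$-cell. The case $z=y$ proves (2).

From now on let $\beta$ be as in (3). We have just seen that all terms
on the right hand side of (\ref{fan}) vanish. Thus
\begin{equation}\label{null}
c^+(x,y,z)=0\quad\Longrightarrow\quad\beta(x,y,z)=0.
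\end{equation}

{\sl Step 2:}

Fix $x_*\in P(Z)$. Let $\beta_1$ be the cocycle on $P(Z)$ obtained by
restricting $\beta$ to $P(Z)\times\{0\}$, and let $\beta_2$ be the
cocycle on $B$ obtained by restricting $\beta$ to $\{x_*\}\times B$.
We claim that on $P(Z)\times B$,
\begin{equation}\label{split}
\beta\bigl((x_0,b_0),(x_1,b_1),(x_2,b_2)\bigr)=
\beta_1(x_0,x_1,x_2)+\beta_2(b_0,b_1,b_2).
\end{equation}

Let $\eta$ be the difference of the two sides. It is a cocycle which
vanishes on $P(Z)\times\{0\}$ and on $\{x_*\}\times B$. Call a triple
a \emph{corner} if two of the $x_i$ coincide and two of the $b_i$
coincide. By (\ref{product}) and (\ref{null}), $\eta$ vanishes on
corners. Put $f(u,v)=\eta((x_*,0),u,v)$, so that
$\eta(u,v,w)=f(u,v)+f(v,w)-f(u,w)$. It suffices to show that $f=0$.

Let $u=(x,b)$ and $v=(y,b)$, and put $u'=(x,0)$ and $v'=(y,0)$. We
have $f(u',v')=0$ because $\eta$ vanishes on $P(Z)\times\{0\}$. We
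have $f(u',u)=f(v',v)=0$ because these are values of $\eta$ on
corners. The triples $(u',u,v)$ and $(u',v',v)$ are corners too, so
\[
f(u,v)=f(u',v)=f(u',v')+f(v',v)=0.
\]
Exchanging the roles of the two factors, we see that $f$ also vanishes
on pairs with equal first coordinates. The corner
$((x,b),(y,b),(y,b'))$ now gives $f((x,b),(y,b'))=0$. This proves
(\ref{split}).

{\sl Step 3:}

By (\ref{null}), $\beta_2$ vanishes on $D^3$. Put
$\tau(m)=\beta_2(*,0,m)$ for $m\in D$. Equation (\ref{coc}) for
$(*,0,m,m')$ reads $\beta_2(*,m,m')=\tau(m')-\tau(m)$. Suppose that
$x_0,x_1,x_2\in P(Z)$ and $m,m'\in D$ satisfy $c(x_0,x_1,x_2)=m-m'$.
Then $c^+$ vanishes on $((x_0,*),(x_1,m),(x_2,m'))$, and (\ref{null})
and (\ref{split}) imply
\begin{equation}\label{tau}
\beta_1(x_0,x_1,x_2)=\tau(m)-\tau(m').
\end{equation}

Now let $\sigma_1,\dots,\sigma_k$ be as in (3). Choose $N$ so large
that all vectors $m_j=\frac1N\sum_{l\leq j}c(\sigma_l)$ lie in $D$.
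Note that $m_0=m_k=0$. Apply (\ref{fan}) to $\beta_1$ and
$\sigma_j=(x,y,z)$. The terms $\beta_1(y,y_i,y_{i+1})$ vanish by
(\ref{null}), while
$c(x,y_i,y_{i+1})=\frac1Nc(\sigma_j)=m_j-m_{j-1}$. By (\ref{tau}),
\[
\beta(\sigma_j)=\beta_1(\sigma_j)=
N\bigl(\tau(m_j)-\tau(m_{j-1})\bigr).
\]
The sum over $j$ is zero.
\end{proof}

\section{Bounded cohomology}

Throughout this section $G$ is a countable group, $V$ is an admissible
Banach module for $G$, and $\alpha\in\ell^\infty(G^3,V)^G$ satisfies
$d\alpha=0$. A \emph{primitive} of $\alpha$ is a bounded map
$b:G^2\to V$ with $db=\alpha$. No invariance is required. For example,
$b^0(g,h)=\alpha(1,g,h)$ is a primitive with $\|b^0\|\leq\|\alpha\|$.
The group $G$ permutes the primitives, and it fixes one of them if and
only if the class of $\alpha$ is zero.

The first two lemmas are quantitative forms of standard vanishing
results (compare \cite{M}). We include the proofs because we need
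uniform constants. We use the Ryll-Nardzewski theorem \cite{NA67}: a
group of affine isometries of a Banach space which preserves a
nonempty weakly compact convex set has a fixed point in that set.

\begin{lemma}\label{compare}
Let $E<G$ be infinite and let $b,b'$ be $E$-invariant primitives of
$\alpha$. There is a unique $E$-invariant $u\in\ell^\infty(G,V)$ with
$du=b-b'$. It satisfies $\|u\|\leq\|b-b'\|$.
\end{lemma}
\begin{proof}
The map $u_0(g)=(b-b')(1,g)$ solves $du_0=b-b'$, and any other solution
differs from $u_0$ by a constant. Thus the solutions form an affine
space $u_0+V$, on which $E$ acts by affine isometries. The solutions
of norm at most $\|b-b'\|$ form a nonempty invariant closed bounded
convex subset. It is weakly compact since $V$ is reflexive, so it
contains a fixed point. Two fixed points in $u_0+V$ differ by a vector
fixed by $E$, and such a vector is zero.
\end{proof}

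Denote by $C(t)$ the centralizer of $t$ in $G$.

\begin{lemma}\label{central}
If $t\in G$ has infinite order then $\alpha$ has a $C(t)$-invariant
primitive of norm at most $5\|\alpha\|$.
\end{lemma}
\begin{proof}
Let $b$ be the pointwise weak limit of
$\frac1N\sum_{k=0}^{N-1}t^kb^0$ along a free ultrafilter. Then $b$ is
a $t$-invariant primitive with $\|b\|\leq\|\alpha\|$. For $g\in C(t)$
the primitive $gb$ is $t$-invariant as well. By Lemma \ref{compare}
there is a unique bounded $t$-invariant map $u_g$ with $du_g=gb-b$,
and $\|u_g\|\leq2\|\alpha\|$. Uniqueness gives $u_{gh}=u_g+gu_h$ for
$g,h\in C(t)$.

Choose a set $R$ of representatives for the cosets $C(t)r$. Define
$v:G\to V$ by $v(hr)=u_h(hr)$ for $h\in C(t)$ and $r\in R$. For
$g\in C(t)$ we obtain
\[
(gv)(hr)=(gu_{g^{-1}h})(hr)=(u_h-u_g)(hr),
\]
that is, $gv=v-u_g$. Hence $b+dv$ is $C(t)$-invariant, and its norm is
at most $\|b\|+2\|v\|\leq5\|\alpha\|$.
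\end{proof}

\begin{proposition}\label{represent}
Let $L<G$ be a subgroup, let $\Omega$ be an $L$-set and let
$o\in\Omega$. Let $s_x\in G$ $(x\in\Omega)$ be elements of infinite
order with $s_{gx}=gs_xg^{-1}$ for $g\in L$. Assume that
$C(s_x)\cap C(s_y)$ is infinite for all $x,y\in\Omega$. Then there are
an $L$-equivariant cocycle $\beta:\Omega^3\to V$ and an
$L$-equivariant map $f:L^2\to V$ with the following properties.
\begin{enumerate}
\item $\|\beta\|\leq30\|\alpha\|$ and $\|f\|\leq15\|\alpha\|$.
\item $\beta(x,y,z)=0$ if $C(s_x)\cap C(s_y)\cap C(s_z)$ is infinite.
\item $\alpha(g_0,g_1,g_2)=\beta(g_0o,g_1o,g_2o)+df(g_0,g_1,g_2)$ for
all $g_0,g_1,g_2\in L$.
\end{enumerate}
\end{proposition}
\begin{proof}
In each conjugacy class of elements of infinite order choose an
element $t$, and choose a primitive $b_t$ as in Lemma \ref{central}.
Since $b_t$ is $C(t)$-invariant, we may define $b_{gtg^{-1}}=gb_t$ for
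$g\in G$. Write $b_x=b_{s_x}$. Then $b_x$ is $C(s_x)$-invariant, and
$b_{gx}=gb_x$ for $g\in L$.

By Lemma \ref{compare} there is a unique bounded map $u_{xy}$ which is
invariant under $C(s_x)\cap C(s_y)$ and satisfies $du_{xy}=b_x-b_y$.
Its norm is at most $10\|\alpha\|$. By uniqueness, $u_{yx}=-u_{xy}$
and $u_{gx,gy}=gu_{xy}$ for $g\in L$. The map
\[
\beta(x,y,z)=u_{xy}+u_{yz}+u_{zx}
\]
has coboundary zero. It is therefore constant, and we view it as a
vector in $V$. This defines an $L$-equivariant cocycle on $\Omega$.
The vector $\beta(x,y,z)$ is fixed by $C(s_x)\cap C(s_y)\cap C(s_z)$,
which gives (2).

Put $f(g,h)=b_{go}(g,h)-u_{go,ho}(h)$. This map is $L$-equivariant,
and (1) holds. With $x=g_0o$, $y=g_1o$ and $z=g_2o$ we compute
\begin{align*}
df(g_0,g_1,g_2)
&=b_y(g_1,g_2)-b_x(g_0,g_2)+b_x(g_0,g_1)\\
&\qquad-u_{yz}(g_2)+u_{xz}(g_2)-u_{xy}(g_1)\\
&=\alpha(g_0,g_1,g_2)+(b_y-b_x)(g_1,g_2)
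-\beta(x,y,z)+du_{xy}(g_1,g_2).
\end{align*}
The second and the last term cancel, and (3) follows.
\end{proof}

We also need a criterion for a class to be nontrivial.

\begin{lemma}\label{nontrivial}
Let $Z$ be a $G$-set, let $o\in Z$ and let $\beta:Z^3\to V$ be a
bounded equivariant cocycle. Suppose that
$\alpha(g_0,g_1,g_2)=\beta(g_0o,g_1o,g_2o)$ represents zero in
$H_b^2(G,V)$. If any two of the points $x,y,z\in Z$ have an infinite
common stabilizer, then $\beta(x,y,z)=0$.
\end{lemma}
\begin{proof}
Let $b$ be a $G$-invariant primitive of $\alpha$. The map
$b_x(g,h)=\beta(x,go,ho)$ is a primitive which is invariant under the
stabilizer $G_x$. By Lemma \ref{compare} there is a bounded
$G_x$-invariant map $u_x$ with $du_x=b_x-b$. Define $b_y,b_z,u_y,u_z$
in the same way.

The bounded map $v_{xy}(g)=\beta(x,y,go)$ is invariant under
$G_x\cap G_y$, and $dv_{xy}=b_x-b_y$ by (\ref{coc}). The uniqueness
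statement of Lemma \ref{compare} yields $v_{xy}=u_x-u_y$, and likewise
for the other two pairs. Hence $v_{xy}+v_{yz}+v_{zx}=0$. By
(\ref{coc}) this sum is the constant $\beta(x,y,z)$.
\end{proof}

\section{Construction of the groups}

Let $H$ be a countable group and let $U$ be a separable Banach module
for $H$. Choose a countable dense $H$-invariant $\Q$-subspace $U_0$ of
$U$, and put $K_n=1-2^{-n}$. We define inductively systems
$(\Gamma_n,Z_n,M_n,c_n)$ with $\|c_n\|\leq K_n$, beginning with
\[
(\Gamma_0,Z_0,M_0,c_0)=(H,\{o\},U_0,0).
\]

Given the $n$-th system, apply Proposition \ref{thick} with
$K=K_{n+1}$. This gives a system $(\Gamma_n,\Omega_n,M_n,c_n^+)$. By a
\emph{cell of $\Omega_n$} we mean a $K_{n+1}$-cell of this system.
Next apply Theorem \ref{extension} to it, with the same constant, to
obtain $(\Gamma_{n+1},Z_{n+1},M_{n+1},c_{n+1})$. Thus
\[
Z_n\subset\Omega_n\subset Z_{n+1},\qquad
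\Gamma_{n+1}=F_n\rtimes\Gamma_n,
\]
where $F_n$ is free with basis $\{s_{n,x}\mid x\in\Omega_n\}$.

Let $(\Gamma,Z,M,c)$ be the union of these systems. Then $\Gamma$ is
countable and contains $H$, and it is torsion-free if $H$ is. We have
$\|c\|\leq1$. By transitivity of induction,
\[
M_n=\bigoplus_{gH\in\Gamma_n/H}gU_0,\qquad
M=\bigoplus_{gH\in\Gamma/H}gU_0,
\]
and the norm of a vector is the sum of the norms of its components.

\begin{lemma}\label{commute}
For each cell $a=(A,p)$ of $\Omega_n$, some element of infinite order
in $\Gamma$ commutes with $s_{n,x}$ for all $x\in A$.
\end{lemma}
\begin{proof}
The elements $s_{n,x}\in\Gamma_{n+1}$ with $x\in A$ fix the point
$S_a\in Z_{n+1}\subset\Omega_{n+1}$. They therefore commute with the
free generator $s_{n+1,S_a}$ of $F_{n+1}$.
\end{proof}

Let $V$ be a Banach module for $\Gamma$. Each $T\in\Hom_H(U,V)$ induces
a $\Gamma$-equivariant $\Q$-linear map $\tilde T:M\to V$ with
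$\tilde T(gm)=gTm$ for $m\in U_0$. Its norm is at most $\|T\|$. Let
$\Theta(T)\in H_b^2(\Gamma,V)$ be the class of
\[
(g_0,g_1,g_2)\mapsto\tilde Tc(g_0o,g_1o,g_2o).
\]
The map $\Theta$ is linear and natural in $V$. Theorem \ref{thm3} is
thus a consequence of the next proposition.

\begin{proposition}\label{iso}
If $V$ is admissible then $\Theta:\Hom_H(U,V)\to H_b^2(\Gamma,V)$ is
bijective.
\end{proposition}
\begin{proof}
By Proposition \ref{thick}(1) there is a number $\epsilon>0$ with
\begin{equation}\label{ball}
\{m\in U_0\mid\|m\|\leq\epsilon\}\subset c(\Omega_0^3)\subset U_0.
\end{equation}

Suppose that $\Theta(T)=0$, and let $x,y,z\in\Omega_0$. By Proposition
\ref{thick}(2) there are cells $a_0,a_1,a_2$ of $\Omega_0$ which
contain $\{z,x\}$, $\{x,y\}$ and $\{y,z\}$, respectively. Any two of
the points $S_{a_0},S_{a_1},S_{a_2}$ are fixed by one of the elements
$s_{0,x},s_{0,y},s_{0,z}$, so their common stabilizer is infinite.
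Lemma \ref{nontrivial}, Theorem \ref{extension}(2) and Lemma
\ref{local}(1) give
\[
0=\tilde Tc(S_{a_0},S_{a_1},S_{a_2})=Tc(x,y,z).
\]
By (\ref{ball}) and the density of $U_0$ we conclude that $T=0$. So
$\Theta$ is injective.

Now let $\alpha\in\ell^\infty(\Gamma^3,V)^\Gamma$ satisfy $d\alpha=0$,
and let $n\geq1$. By Proposition \ref{thick}(2) and Lemma
\ref{commute}, we can apply Proposition \ref{represent} to
$G=\Gamma$, $L=\Gamma_n$ and the elements $s_{n,x}$
$(x\in\Omega_n)$. Call the resulting maps $\beta_n$ and $f_n$. Using
Lemma \ref{commute} again, we see that $\beta_n$ vanishes on each
triple contained in a cell of $\Omega_n$.

A rational linear relation between values of $c$ can be brought into
the form $\sum_jc(\sigma_j)=0$ by clearing denominators, repeating
triples and transposing entries. Hence Proposition \ref{thick}(3)
provides a $\Q$-linear map $R_n$ from the span of $c(Z_n^3)$ to $V$
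such that
\[
\beta_n=R_n\circ c\quad\text{on }Z_n^3.
\]
The span is $\Gamma_n$-invariant. It contains $U_0$ by (\ref{ball}),
since $\Omega_0\subset Z_n$, and so it equals $M_n$. The map $R_n$ is
$\Gamma_n$-equivariant because $\beta_n$ and $c$ are.

For $m\in U_0$ with $\|m\|\leq\epsilon$, the vector $R_nm$ is a value
of $\beta_n$, and its norm is at most $30\|\alpha\|$. By rational
homogeneity, $\|R_nm\|\leq30\epsilon^{-1}\|\alpha\|\|m\|$ for all
$m\in U_0$. Thus $R_n|_{U_0}$ extends to an operator
$T_n\in\Hom_H(U,V)$ with $\|T_n\|\leq30\epsilon^{-1}\|\alpha\|$. By
equivariance, $R_n=\tilde T_n$ on $M_n$. Since $\Gamma_no\subset Z_n$,
we obtain
\begin{equation}\label{stage}
\alpha(g_0,g_1,g_2)=\tilde T_nc(g_0o,g_1o,g_2o)+df_n(g_0,g_1,g_2)
\qquad(g_0,g_1,g_2\in\Gamma_n).
\end{equation}

The bounds for $T_n$ and $f_n$ do not depend on $n$, and $V$ is
reflexive. Along a free ultrafilter we can therefore form the weak
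limits $Tm=\lim T_nm$ for $m\in U$ and $f(g,h)=\lim f_n(g,h)$ for
$g,h\in\Gamma$. Then $T\in\Hom_H(U,V)$ and
$f\in\ell^\infty(\Gamma^2,V)^\Gamma$. Each vector of $M$ is a finite
sum of translates of vectors of $U_0$, so $\tilde T_n$ converges
pointwise weakly to $\tilde T$. Passing to the limit in (\ref{stage})
shows that the class of $\alpha$ is $\Theta(T)$.
\end{proof}

{\bf Example:} Let $H$ be trivial and let $U=\mathbb{R}^k$. Then
$H_b^2(\Gamma,V)\cong V^k$ for every admissible $V$. By naturality,
the isomorphism $H_b^2(\Gamma,\ell^2(\Gamma))\cong\ell^2(\Gamma)^k$
commutes with the right regular representation.

\section{Unitary representations and $\ell^p$-spaces}

It remains to choose $H$ and $U$. We begin with two observations on a
nonzero separable mixing unitary representation $U$ of $H$. Let
$\Gamma$ be the group given by Theorem \ref{thm3}.

First, the induced representation $\pi=\mathrm{Ind}_H^\Gamma U$ is
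mixing. Indeed, it is the orthogonal sum of the spaces $gU$ for
$gH\in\Gamma/H$. The matrix coefficient of a vector in $g_1U$ and a
vector in $g_2U$ is supported in $g_2Hg_1^{-1}$, where it is a
translate of a matrix coefficient of $U$. The inclusion $U\to\pi$ is a
nonzero element of $\Hom_H(U,\pi)$. Hence
\begin{equation}\label{inC}
H_b^2(\Gamma,\mathrm{Ind}_H^\Gamma U)\neq0
\qquad\text{and}\qquad\Gamma\in\mathcal{C}.
\end{equation}

Second, let $V$ be a mixing unitary representation of $\Gamma$ with
$H_b^2(\Gamma,V)\neq0$. Then there is a nonzero $T\in\Hom_H(U,V)$. Its
complex linear and anti-linear parts are both equivariant, and one of
them is nonzero. By polar decomposition, some nonzero
subrepresentation of $U$ embeds into $V|_H$ or into its complex
conjugate.

\begin{proof}[Proof of Theorem \ref{thm1}]
For (1) let $H=\Z$. Choose a probability measure $\nu$ on the unit
circle which is singular with respect to Lebesgue measure and whose
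Fourier coefficients tend to zero. The Riesz product
$\prod_{k\geq1}(1+k^{-1/2}\cos4^k\theta)$ is such a measure
(\cite{Z59}, Chapter V, Section 7). Let the generator of $H$ act on
$U=L^2(\nu)$ by multiplication with $e^{i\theta}$. The constant
function $1$ is a cyclic vector whose matrix coefficient vanishes at
infinity, so $U$ is mixing.

The restriction of $\ell^2(\Gamma)$ to $H$ is a multiple of the
regular representation of $\Z$, and so is its conjugate. Their
spectral measures are absolutely continuous, whereas those of $U$ are
singular. By the second observation, $H_b^2(\Gamma,\ell^2(\Gamma))=0$.
Every unitary representation of $\Z$ is tempered, and induction
preserves weak containment. Hence the mixing representation in
(\ref{inC}) is tempered.

For (2) let $H$ be free of rank two, with word length $|\cdot|$, and
let $\sqrt3/2<r<1$. The function $h\mapsto r^{|h|}$ is positive
definite \cite{Ha79}, and the associated cyclic representation $W$ is
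mixing. The average of the two generators and their inverses has norm
at least $r$ on $W$. Its norm on $\ell^2(H)$ is $\sqrt3/2$
\cite{Ke59}. So $W$ is not tempered.

The vectors annihilated by the kernel of $C^*(H)\to C_r^*(H)$ form the
largest tempered subrepresentation of $W$. Let $U$ be its orthogonal
complement. Then $U$ is nonzero and mixing, and it has no nonzero
tempered subrepresentation. By (\ref{inC}) we have
$\Gamma\in\mathcal{C}$. If $V$ is a mixing tempered representation of
$\Gamma$, then $V|_H$ and its conjugate are tempered. The second
observation gives $H_b^2(\Gamma,V)=0$.

In both cases $H$ is torsion-free, and hence so is $\Gamma$.
\end{proof}

For Theorem \ref{thm2} we use an argument of H\"ormander \cite{Ho60}.

\begin{lemma}\label{hormander}
Let $H$ be an infinite cyclic subgroup of a countable group $\Gamma$.
If $1<p<q<\infty$ then $\Hom_H(\ell^q(H),\ell^p(\Gamma))=0$.
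\end{lemma}
\begin{proof}
Let $h$ generate $H$, let $T\in\Hom_H(\ell^q(H),\ell^p(\Gamma))$ and
let $\xi\in\ell^q(H)$. Approximation by finitely supported functions
shows that as $n\to\infty$,
\[
\|\xi+h^n\xi\|_q\to2^{1/q}\|\xi\|_q,\qquad
\|T\xi+h^nT\xi\|_p\to2^{1/p}\|T\xi\|_p.
\]
Hence $2^{1/p}\|T\|\leq2^{1/q}\|T\|$, which forces $T=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The sets in the statement are exactly the subsets $I\subset(1,\infty)$
which contain $[p,\infty)$ whenever they contain $p$.

That $I(\Gamma)$ has this property follows from results of
Burger-Monod \cite{BM02} and Kaimanovich \cite{K03}. Namely, every
countable group $\Gamma$ acts on a standard probability space $B$,
preserving the measure class, such that for each separable reflexive
module $V$, the group $H_b^2(\Gamma,V)$ is isomorphic to the space of
essentially bounded measurable equivariant alternating cocycles
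$B^3\to V$. For $p<q$, composition with the inclusion
$\ell^p(\Gamma)\to\ell^q(\Gamma)$ maps nonzero cocycles to nonzero
cocycles.

Conversely, let $I$ have this property. Choose a countable set
$Q\subset I$ such that for each $p\in I$ there is some $q\in Q$ with
$q\leq p$. Let $H=\Z$, let $U$ be the $\ell^1$-sum of the modules
$\ell^q(H)$ for $q\in Q$, and let $\Gamma$ be given by Theorem
\ref{thm3}. If $p\in I$, choose $q\in Q$ with $q\leq p$. The
projection $U\to\ell^q(H)$ followed by the inclusion
$\ell^q(H)\subset\ell^p(\Gamma)$ is a nonzero element of
$\Hom_H(U,\ell^p(\Gamma))$. If $p\notin I$ then $p<q$ for all
$q\in Q$, and $\Hom_H(U,\ell^p(\Gamma))=0$ by Lemma \ref{hormander}.
Therefore $I(\Gamma)=I$.
\end{proof}

\end{document}
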